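\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\kbar}{{\bar k}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\title[Conjugation over extensions of bounded degree]
{Conjugation of connected subgroups\\ over extensions of bounded degree:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

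\begin{document}

\begin{abstract}
Let $G$ be a linear algebraic group defined over a subfield $k$ of $\R$.
We give a short proof that connected $k$-subgroups of $G$ that are conjugate under $G(\R)$
become conjugate over a real extension of $k$ whose degree is bounded in terms of $G_\C$ alone.
The same argument treats conjugacy over the algebraic closure of any field of characteristic~0.
For semisimple subgroups (and, in the real case, number fields) these are theorems of Borovoi, Daw, and Ren.
Our main tools are B\'ezout's theorem, the implicit function theorem, Hilbert's Theorem~90,
and Minkowski's bound for finite groups of integer matrices.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Throughout, algebraic groups are linear and may be disconnected.
We work with fields $k\subset F\subset\Omega$ of one of two kinds:
\begin{enumerate}
\item[(a)] $k$ has characteristic 0, and $F=\Omega$ is an algebraic closure of $k$;
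\item[(b)] $k$ is any subfield of $F=\R$, and $\Omega=\C$.
\end{enumerate}
Given an extension $K/k$, two $k$-subgroups $H,H'$ of an algebraic $k$-group $G$
are called {\em conjugate over $K$} when $gH_Kg^{-1}=H'_K$ for some $g\in G(K)$.

Our aim is to prove the following theorem.

\begin{theorem}\label{t:conj}
In both cases {\rm (a)} and {\rm (b)}, one can attach to every algebraic $k$-group $G$
an integer $d$, determined by the $\Omega$-group $G_\Omega$ alone, such that
any two connected $k$-subgroups of $G$ that are conjugate over $F$
are conjugate over a field $K$ with $k\subset K\subset F$ and $[K:k]\le d$.
\end{theorem}

This contains both main results of Borovoi, Daw, and Ren \cite{BDR}.
Their Theorem 0.3 is case (a) for semisimple subgroups,
and their Theorem 0.5 is case (b) for semisimple subgroups and a number field $k$.
The argument also gives their cohomological results (Theorems 0.4 and 0.6 of \cite{BDR}):

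\begin{theorem}\label{t:cohom}
For the same $d$, every class in $H^1(k,G)$ that is trivial over $F$
is trivial over a field $K$ with $k\subset K\subset F$ and $[K:k]\le d$.
\end{theorem}

The number $d$ is defined in Section \ref{s:linear}.
In Section \ref{s:red} we reduce both theorems to Proposition \ref{p:main},
whose proof occupies Sections \ref{s:comm} and \ref{s:point}.

The idea is as follows.
The set of $g\in G$ conjugating $H$ to $H'$ is given by linear equations in the entries of the matrix $\Ad(g)$.
We add further linear equations over $k$, taking care to keep an $F$-point,
until the component through that point is a coset of the connected center of $G^0$.
B\'ezout's theorem bounds the number of components, and with it the degree of the field of definition of this coset.
We are left with a torsor of a connected commutative group.
It has a point $x$ of bounded degree by the theorems of Hilbert and Minkowski,
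and in case (b) a suitable midpoint of $x$ and $\bar x$ is real.

\begin{subsec}
{\em Earlier work.}
The proof in \cite{BDR} first uses Richardson's rigidity theorem \cite{Ri}
to reduce to finitely many conjugacy classes, and then studies the Galois cohomology of the normalizers.
It removes the unipotent radical by a lemma of Sansuc
and passes to a finite subgroup by a theorem of Lucchini Arteche \cite{LA}.
In the real case it needs, in addition, real approximation for homogeneous spaces with finite cyclic stabilizers.
(As noted there, the first arXiv version has a longer proof that avoids \cite{LA}.)
None of these four results is used below.
We do take from \cite{BDR} the description of the conjugating elements by Lie algebras,
the use of Minkowski's bound to split tori, and the counting of Galois orbits.

For connected $G$, case (a) of Theorem \ref{t:cohom} was also proved by Lai and Nakahara \cite{LN}, Section 3.3.
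They start from Tits's results on splitting fields of simple groups and obtain a bound in terms of $\dim G$.
Without a bound on the degree, conjugacy over a real number field follows from quantifier elimination;
see Shem-Tov and Silberman \cite{SS}, Lemma 19.
Cutting by hyperplanes is a classical way to find points of bounded degree;
it is applied to abelian varieties in \cite{LN}.
For real algebraic points of controlled degree or height on arbitrary affine varieties,
see Basu, Pollack, and Roy \cite{BPR}, and Daw and Orr \cite{DO}, Section 3.
Such general estimates depend on equations for $G$ {\em over $k$}.
We cut only by entries of $\Ad$ because their span does not depend on the $k$-form of $G_\Omega$.
\end{subsec}

\noindent
{\em Motivation.}
The question comes from the study of unlikely intersections in Shimura varieties;
see Daw and Ren \cite{DR}, Section 12.
The statement wanted there, Corollary 0.8 of \cite{BDR}, combines case (b) of Theorem \ref{t:conj}
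with the finiteness of the number of real conjugacy classes of semisimple subgroups.
We neither use nor reprove this finiteness.

\begin{notation*}
We let $\kbar$ be the algebraic closure of $k$ in $\Omega$.
Varieties may be reducible, and closed subsets carry the reduced structure.
Groups act on torsors on the right.
The identity component of $G$ is $G^0$.
We put $n=\dim G$ and fix a $k$-basis of $\Lie G$,
so that the adjoint representation is a $k$-homomorphism $\Ad\colon G\to\GL_n$.
By Hilbert's Theorem~90 we mean the triviality of $H^1(L,\G_a)$ and of $H^1(L,\GL_m)$
for all fields $L$ and all $m$; see Serre \cite{SeLF}, X.1, Propositions 1--3.
\end{notation*}

\section{Linear conditions on the adjoint representation}
\label{s:linear}

\begin{lemma}\label{l:bezout}
As $\Lambda$ runs over the affine subspaces of $\End(\Lie G_\Omega)$,
the number of irreducible components of $\Ad^{-1}(\Lambda)\subset G_\Omega$ remains bounded.
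\end{lemma}

\begin{proof}
Define the degree of a closed subset of an affine space over $\Omega$
as the sum of the degrees of all its irreducible components.
Intersecting with a hyperplane does not increase this number.
Indeed, a component lying in the hyperplane is unchanged,
and by B\'ezout's theorem (Hartshorne \cite{Ha}, Theorem I.7.7)
any other component $V$ meets it in a set of degree at most $\deg V$.

Choose a closed embedding of $\Omega$-varieties $G_\Omega\subset\Aff^m$,
and let $\Gamma\subset\Aff^m\times\End(\Lie G_\Omega)$ be the graph of $\Ad$.
Then $\Ad^{-1}(\Lambda)$ is isomorphic to the intersection of $\Gamma$ with finitely many hyperplanes,
so it has at most $\deg\Gamma$ components.
\end{proof}

\begin{subsec}\label{ss:d}
Let $\delta$ be the largest number of components occurring in Lemma \ref{l:bezout}.
Put $A=(\ker\Ad)^0$.
In characteristic 0 this is the identity component of the center of $G^0$,
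and $\Lie A$ is the kernel of the differential of $\Ad$ at $1$;
see Humphreys \cite{Hu}, Theorem 13.4.
In particular, $A$ is a connected commutative $k$-group.
Let $r$ be the dimension of its maximal torus. We set
\[ d=\delta\cdot 2^r\cdot 3^{r^2}. \]
Both $\delta$ and $r$, and hence $d$, are invariants of $G_\Omega$.
\end{subsec}

\section{Reductions}
\label{s:red}

Suppose we are given a $G$-torsor $P$ over $k$ and a $k$-morphism $f\colon P\to\GL_n$ such that
\begin{equation}\label{e:equiv}
f(pg)=f(p)\Ad(g)\qquad (p\in P(\Omega),\ g\in G(\Omega)).
\end{equation}
The basic example is $P=G$, $f=\Ad$.
A {\em linear section} of $P$ is a closed $k$-subvariety $f^{-1}(\Lambda)$,
where $\Lambda$ is an affine subspace, defined over $k$, of the space of $n\times n$ matrices.

\begin{proposition}\label{p:main}
If a smooth linear section $Y$ of $P$ has an $F$-point,
then it has a point over a field $K$ with $k\subset K\subset F$ and $[K:k]\le d$.
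\end{proposition}

\begin{subsec}
{\em Proposition \ref{p:main} implies Theorem \ref{t:conj}.}
Let $H,H'$ be connected $k$-subgroups that are conjugate over $F$.
Take $P=G$ and $f=\Ad$, and consider the linear section
\[ Y=\{\,g\in G\ |\ \Ad(g)(\Lie H)\subset\Lie H'\,\}. \]
Since $\dim H=\dim H'$, the inclusion here amounts to equality.
Connected subgroups of $G_\Omega$ with the same Lie algebra coincide (Humphreys \cite{Hu}, Theorem 13.1),
so $Y(\Omega)$ is the set of elements conjugating $H_\Omega$ to $H'_\Omega$.
Thus $Y$ has an $F$-point. It is smooth, because $Y_\Omega$ is a coset of the normalizer of $H_\Omega$.
The $K$-point given by the proposition conjugates $H_K$ to $H'_K$.
\qed
\end{subsec}

\begin{subsec}
{\em Proposition \ref{p:main} implies Theorem \ref{t:cohom}.}
Represent the class by a torsor $P$; the class is trivial over a field exactly when $P$ has a point there.
As $P$ is smooth, we can apply the proposition to $Y=P$ once we have a morphism $f$ satisfying \eqref{e:equiv}.
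Pick $p\in P(\kbar)$, and write ${}^\sigma p=pc_\sigma$ for $\sigma\in\Gal(\kbar/k)$.
Hilbert's Theorem~90 gives $u\in\GL_n(\kbar)$ with $\Ad(c_\sigma)=u^{-1}\cdot{}^\sigma u$.
Define $f$ over $\kbar$ by $f(pg)=u\Ad(g)$.
It satisfies \eqref{e:equiv}, and it is defined over $k$ because
\[ f\bigl({}^\sigma(pg)\bigr)=u\Ad(c_\sigma)\Ad({}^\sigma g)={}^\sigma\bigl(u\Ad(g)\bigr) \]
for all $\sigma$ and all $g\in G(\kbar)$.
\qed
\end{subsec}

\begin{remark}
Theorem \ref{t:conj} is false for disconnected subgroups.
Let $G=\G_m\rtimes\{1,w\}$ over $\Q$, with $w$ acting by inversion. For $\ell\ge1$ let
\[ H_a=\{t\ |\ t^\ell=1\}\cup\{tw\ |\ t^\ell=a\}. \]
Conjugation by $s\in\G_m$, or by $sw$, takes $H_1$ to $H_{s^{2\ell}}$.
Hence $H_1$ and $H_2$ are conjugate over $\R$, but over no number field of degree less than $2\ell$.
\end{remark}

\section{Splitting a torsor of a connected commutative group}
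\label{s:comm}

We recall a classical bound.

\begin{lemma}[Minkowski \cite{Mk}]\label{l:mink}
Reduction modulo $3$ is injective on each finite subgroup of $\GL_r(\Z)$.
Such a subgroup therefore has order at most $3^{r^2}$.
\end{lemma}

\begin{lemma}\label{l:comm}
Let $A$ be a connected commutative $k$-group with maximal torus $T$ of dimension $r$.
If an $A$-torsor $Q$ has an $F$-point,
then it has a point over a field $K$ with $k\subset K\subset F$ and $[K:k]\le 2^r\cdot3^{r^2}$.
\end{lemma}

\begin{proof}
We have $A\simeq T\times\G_a^e$ for some $e$; see Milne \cite{Mi}, Theorem 16.13 and Corollary 14.33.
Let $L\subset\kbar$ be the smallest extension of $k$ splitting $T$.
It is finite and Galois, and its Galois group embeds into the automorphism group $\GL_r(\Z)$ of the character lattice.
So $[L:k]\le3^{r^2}$ by Lemma \ref{l:mink}.
Since $A_L\simeq\G_m^r\times\G_a^e$, Hilbert's Theorem~90 provides a point $x\in Q(L)$.
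In case (a) we take $K=L$.

In case (b), write $A$ and its action on $Q$ additively, and denote complex conjugation by a bar.
Since $L$ is normal over $k\subset\R$, we have $\bar x\in Q(L)$.
Choose $x_0\in Q(\R)$.
The group $A(\C)\simeq(\C^\times)^r\times\C^e$ is divisible,
so $x=x_0+2a$ for some $a\in A(\C)$, and then $\bar x=x_0+2\bar a$.
The point
\[ z=x_0+a+\bar a \]
is real, and it is a midpoint of $x$ and $\bar x$ in the sense that
\[ 2(z-x)=\bar x-x\in A(L). \]
Hence, in $A_L\simeq\G_m^r\times\G_a^e$, the first $r$ coordinates of $z-x$ are square roots of elements of $L$,
and the others lie in $L$.
It follows that $z\in Q(L')$ for a field $L'\subset\C$ of degree at most $2^r$ over $L$.
Being real, $z$ is a point over $K=L'\cap\R$.
\end{proof}

\section{Finding a point of bounded degree on a linear section}
\label{s:point}

\begin{subsec}
{\em Proof of Proposition \ref{p:main}.}
Let $A$ and $\delta$ be as in \ref{ss:d}.
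For $y\in Y(\Omega)$, the map $g\mapsto yg$ identifies $G_\Omega$ with $P_\Omega$,
and by \eqref{e:equiv} it turns $f$ into $g\mapsto f(y)\Ad(g)$, with $f(y)$ invertible.
This has three consequences:
\begin{enumerate}
\item[(i)] the orbit $yA$ is closed and irreducible of dimension $\dim A$,
and $f$ is constant on it, so that $yA\subset Y_\Omega$;
\item[(ii)] the kernel of the differential $df_y$ is the tangent space of $yA$ at $y$;
\item[(iii)] every linear section of $P$ has at most $\delta$ irreducible components over $\Omega$,
since $f^{-1}(\Lambda)$ corresponds to $\Ad^{-1}\bigl(f(y)^{-1}\Lambda\bigr)$.
\end{enumerate}

Fix $y_0\in Y(F)$.
By (i) and (ii), the rank of $df_{y_0}$ on the tangent space $T_{y_0}Y$ is $s=\dim T_{y_0}Y-\dim A$.
Choose $s$ entries of $f$ whose differentials are linearly independent on $T_{y_0}Y$ (possibly $s=0$).
They define a $k$-morphism
\[ \varphi\colon Y\to\Aff^s. \]
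As $Y$ is smooth and $d\varphi_{y_0}$ is surjective,
$\varphi$ is smooth of relative dimension $\dim A$ on a Zariski open neighborhood $U$ of $y_0$.

The set $\varphi(U(F))$ is nonempty and open in $F^s$.
In case (a) this holds for the Zariski topology, because smooth morphisms are open.
In case (b) it holds for the real topology, by the implicit function theorem.
In either topology $\Q^s$ is dense, so there is a point $y\in U(F)$ with $\varphi(y)\in\Q^s$.

The fiber $X=\varphi^{-1}(\varphi(y))$ is again a linear section of $P$,
and its dimension at $y$ is $\dim A$.
By (i), the orbit $yA$ is contained in $X_\Omega$, and it is therefore an irreducible component of $X_\Omega$.
The components of $X_\Omega$ are defined over $\kbar$ and are permuted by $\Gal(\kbar/k)$.
Let $k'$ be the fixed field of the stabilizer of $yA$.
By (iii) we have $[k':k]\le\delta$.
Moreover, $k'\subset F$. This is clear in case (a).
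In case (b) complex conjugation fixes $y$ and preserves $A$,
so its restriction to $\kbar$ belongs to the stabilizer.

By Galois descent, $yA=Q_\Omega$ for a closed $k'$-subvariety $Q\subset Y_{k'}$.
The action of $A$ on $P$ makes $Q$ a torsor of $A_{k'}$, and $y\in Q(F)$.
Lemma \ref{l:comm}, applied over $k'$, gives a point of $Q$, and hence of $Y$,
over a field $K$ with $k'\subset K\subset F$ and
\[ [K:k]=[k':k]\cdot[K:k']\le\delta\cdot2^r\cdot3^{r^2}=d. \]
Proposition \ref{p:main} is proved, and with it Theorems \ref{t:conj} and \ref{t:cohom}.
\qed
\end{subsec}

\end{document}
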